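\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Add}{Add}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PFA}{\mathrm{PFA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Absoluteness of selection games]{Absoluteness of selection games and answer to questions of Lambie-Hanson and Marun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if player II has a winning strategy in the Rothberger game on a space, or in the strong countable fan tightness game at one of its points, then the same is true in every outer model. This was known for generic extensions. It answers two questions of Lambie-Hanson and Marun, who asked if it can fail between $L$ and $V$ in the presence of $0^\sharp$ or $\PFA$. We also find the limits of the result in two directions. For $T_1$ spaces it holds for the Rothberger game of any infinite length less than $\omega\cdot 2$, but consistently not for length $\omega\cdot 2$. For the tightness game it fails as soon as player II may choose two points in each inning.
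\end{abstract}

\maketitle

\section{Introduction}

For families of sets $\mathcal{X}$ and $\mathcal{Y}$, let $\G_1(\mathcal{X},\mathcal{Y})$ denote the following game of length $\omega$. In inning $n$, player I plays a set $H_n\in\mathcal{X}$ and player II chooses $y_n\in H_n$. Player II wins if $\{y_n: n<\omega\}\in\mathcal{Y}$. Given a topological space $(X,\tau)$ and a point $x\in X$, let $\OO$ be the family of open covers of $X$, and let $\Omega_x$ be the family of subsets of $X$ which have $x$ in their closure. Then $\G_1(\OO,\OO)$ is the \emph{Rothberger game} on $X$, and $\G_1(\Omega_x,\Omega_x)$ is the \emph{strong countable fan tightness game} at $x$.

Suppose that $V\subseteq W$ are transitive models of $\ZFC$ and that $(X,\tau)$ is a space in $V$. In $W$ we give $X$ the topology generated by $\tau$. Player I has new moves in $W$, and a strategy from $V$ says nothing about how to answer them. The behaviour of such games under particular forcing notions was studied by Scheepers and Tall \cite{st}. Lambie-Hanson and Marun \cite[Theorems A and B]{lm} proved that for both of the above games, the existence of a winning strategy for II is preserved by every set forcing. Their proofs depend on the forcing machinery, and they asked about arbitrary pairs of models. More precisely, Questions 5.1 and 5.2 of \cite{lm} ask the following: assuming that $0^\sharp$ exists, or even that $\PFA$ holds, is there a space in $L$ on which II wins one of these games in $L$, but not in $V$? We will show that there is no such space.

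\begin{theorem}\label{main1}
Assume $V\subseteq W$ are transitive models of $\ZFC$, $(X,\tau)$ is a topological space in $V$ and $x\in X$.

$(a)$ If II has a winning strategy in the Rothberger game on $X$ in $V$, then II has one in $W$.

$(b)$ If II has a winning strategy in the strong countable fan tightness game at $x$ in $V$, then II has one in $W$.
\end{theorem}

\begin{remark}
$(1)$ Taking $L$ for the smaller model gives a negative answer to both questions. Taking a generic extension for the larger model gives a proof of the two preservation theorems of \cite{lm} which does not use forcing.

$(2)$ No separation axioms are needed, and the two models need not have the same cardinals or the same ordinals.
\end{remark}

Both parts are instances of a statement with no topology in it. For a family $\A$ of subsets of a set $Y$, let
\[
\A^{\#}=\{H\subseteq Y: H\cap A\neq\emptyset \text{ for all } A\in\A\}.
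\]
Note that $\A^\#$ may grow when we pass to an outer model, even though $Y$ and $\A$ are fixed.

\begin{theorem}\label{main2}
Assume $V\subseteq W$ are transitive models of $\ZFC$ and $Y,\A,\B\in V$, where $\A$ is a non-empty family of non-empty subsets of $Y$ and $\B$ is a family of subsets of $Y$. If II has a winning strategy in $\G_1(\A^\#,\B^\#)$ in $V$, then II has a winning strategy in $\G_1(\A^\#,\B^\#)$ as computed in $W$.
\end{theorem}

The proof is short. Its first step is the argument by which Galvin \cite{galvin} showed that the Rothberger game is dual to the point-open game; see Clontz \cite{clontz} for a general treatment of this duality. What we add is the observation that the dual strategy has to answer only finite sequences from $Y$, which are the same in both models, and that its being winning is witnessed by rank functions.

One may ask if the result survives when the game is made longer, or when II is allowed larger selections. For an ordinal $\alpha$, let $\G_1^\alpha(\OO,\OO)$ be the Rothberger game with one inning for each ordinal less than $\alpha$. The next theorem finds the first length at which absoluteness can fail.

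\begin{theorem}\label{main3}
$(a)$ Assume $V\subseteq W$ are transitive models of $\ZFC$, $X$ is a $T_1$ space in $V$ and $\omega\leq\alpha<\omega\cdot 2$. If II has a winning strategy in $\G_1^\alpha(\OO,\OO)$ on $X$ in $V$, then II has one in $W$.

$(b)$ Assume $\CH$. Then there is a set of reals $X$ such that II has a winning strategy in $\G_1^{\omega\cdot 2}(\OO,\OO)$ on $X$, but has none in some c.c.c.\ generic extension.
\end{theorem}

The set in $(b)$ is a Luzin set. Point-open games of transfinite length on sets of reals, and the role of Luzin sets in them, go back to Daniels and Gruenhage \cite{dg}.

Let $\G_2(\Omega_x,\Omega_x)$ be the variant of the tightness game in which II chooses one or two points in each inning, and wins if $x$ is in the closure of the set of all chosen points. Games of this kind were studied by Aurichi, Bella and Dias \cite{abd}.

\begin{theorem}\label{main4}
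There is a Hausdorff space $X$ with exactly one non-isolated point $p$ such that:

$(a)$ II has a winning strategy in $\G_2(\Omega_p,\Omega_p)$.

$(b)$ After adding a Cohen subset of $\omega_1$, player I has a winning strategy in $\G_2(\Omega_p,\Omega_p)$.
\end{theorem}

The space is a version, for a tree of height $\omega_1$, of an example from \cite{abd} which separates $\G_2$ from $\G_1$. We claim no novelty for the failure of preservation when arbitrary finite selections are allowed, for which see \cite{lm}. The point of Theorem \ref{main4} is that two points are enough.

Section \ref{sec-trees} contains the proof of Theorem \ref{main2}, from which Theorem \ref{main1} is deduced in Section \ref{sec-answer}. Theorem \ref{main3} is proved in Section \ref{sec-long} and Theorem \ref{main4} in Section \ref{sec-two}.

All spaces are non-empty. A strategy for II is a function which assigns, to each sequence of moves of I having a last entry, a legal answer to that entry. For a space $(X,\tau)$ and $x\in X$ we write $\tau_x=\{U\in\tau: x\in U\}$.

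\section{A note on strategies with single selections}\label{sec-trees}

This section proves Theorem \ref{main2}. Fix a set $Y$, a non-empty family $\A$ of non-empty subsets of $Y$, and a family $\B$ of subsets of $Y$.

\begin{definition}
An \emph{$\A$-tree} is a non-empty set $S\subseteq{}^{<\omega}Y$, closed under initial segments, such that for every $s\in S$ the set
\[
\Suc_S(s)=\{y\in Y: s^\frown\langle y\rangle\in S\}
\]
belongs to $\A$.
\end{definition}

\begin{notation}
For an $\A$-tree $S$ and $B\subseteq Y$, let $S_B=\{s\in S:\ran(s)\cap B=\emptyset\}$.
\end{notation}

The following lemma is Galvin's argument \cite{galvin}, in the form in which we need it. It does not mention the winning condition.

\begin{lemma}\label{galvin}
Let $\sigma$ be a strategy for II for $\omega$ innings in which I plays members of $\A^\#$. Then there is an $\A$-tree $S$ such that every infinite branch of $S$ is the sequence of moves of II in some play according to $\sigma$.
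\end{lemma}

\begin{proof}
We define the nodes $s\in S$ by induction on their length. With each node $s$ we define a sequence $p_s$ of members of $\A^\#$, of the same length as $s$, such that:
\begin{enumerate}
\item if $s\subseteq t$ are in $S$, then $p_s\subseteq p_t$;
\item $\sigma(p_s\restriction(i+1))=s(i)$ for every $i<|s|$.
\end{enumerate}
Start with $s=p_s=\emptyset$. Given $s$ and $p_s$, set
\[
R=\{\sigma(p_s{}^\frown\langle H\rangle): H\in\A^\#\}.
\]
Then $Y\setminus R\notin\A^\#$. Otherwise I could play $Y\setminus R$ after $p_s$, and the answer of $\sigma$ would be both in $Y\setminus R$ and in $R$. Hence some $A\in\A$ is disjoint from $Y\setminus R$, that is, $A\subseteq R$. Let $\Suc_S(s)=A$. For each $y\in A$ pick $H_y\in\A^\#$ with $\sigma(p_s{}^\frown\langle H_y\rangle)=y$, and put $p_{s^\frown\langle y\rangle}=p_s{}^\frown\langle H_y\rangle$.

If $b$ is an infinite branch of $S$, then by (1) the union $\bigcup_{n<\omega}p_{b\restriction n}$ is a sequence of moves for I, and by (2) the answers of $\sigma$ to it form the sequence $b$.
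\end{proof}

\begin{lemma}\label{ranks}
The following are equivalent:

$(a)$ II has a winning strategy in $\G_1(\A^\#,\B^\#)$.

$(b)$ There are an $\A$-tree $S$ and a family $\langle\rk_B: B\in\B\rangle$ such that each $\rk_B$ is a function from $S_B$ into the ordinals, and $\rk_B(t)<\rk_B(s)$ whenever $s\subsetneq t$ are in $S_B$.
\end{lemma}

\begin{proof}
$(a)\Rightarrow(b)$. Let $\sigma$ be a winning strategy, and let $S$ be given by Lemma \ref{galvin}. Fix $B\in\B$. An infinite branch of $S_B$ would be the sequence of moves of II in a play according to $\sigma$, and its range would be disjoint from $B$, so II would lose that play. Thus $S_B$ has no infinite branch, and we let $\rk_B$ be its rank function.

$(b)\Rightarrow(a)$. Fix a well-ordering of $Y$. Player II keeps the sequence $s$ of her previous moves inside $S$. When I plays $H\in\A^\#$, the set $H\cap\Suc_S(s)$ is non-empty because $\Suc_S(s)\in\A$, and II chooses its least element. Let $b$ be the resulting branch of $S$. If $\ran(b)$ were disjoint from some $B\in\B$, then $\langle\rk_B(b\restriction n): n<\omega\rangle$ would be an infinite decreasing sequence of ordinals. So $\ran(b)\in\B^\#$, and II wins.
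\end{proof}

Now let $V\subseteq W$ be as in Theorem \ref{main2}. Apply Lemma \ref{ranks} in $V$ to get $S$ and $\langle\rk_B: B\in\B\rangle$. The set ${}^{<\omega}Y$, the sets $\Suc_S(s)$ and the trees $S_B$ are the same in $V$ and in $W$, and the families $\A$ and $\B$ are fixed. Hence these same objects satisfy clause $(b)$ of Lemma \ref{ranks} in $W$. Applying the lemma in $W$, we get a winning strategy for II there. This proves Theorem \ref{main2}. \hfill$\Box$

\section{A negative answer to the questions of Lambie-Hanson and Marun}\label{sec-answer}

We now prove Theorem \ref{main1}. Let $V\subseteq W$, $(X,\tau)$ and $x$ be as in its statement, and let $\tau^W$ be the topology generated by $\tau$ in $W$. Since $\tau$ is closed under finite intersections, it is a base for $\tau^W$.

\subsection{The Rothberger game}\label{sub-roth}
Set $Y=\tau$ and $\A=\{\tau_z: z\in X\}$. In either model, a set $H\subseteq\tau$ belongs to $\A^\#$ if and only if it covers $X$. Thus in $V$ the Rothberger game is exactly $\G_1(\A^\#,\A^\#)$. In $W$, player I may also use open sets which are not in $\tau$, and the next lemma takes care of them.

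\begin{lemma}\label{refine}
Work in $W$. Let $\sigma$ be a strategy for II for $\omega$ innings in which I plays members of $\A^\#$. Then II has a strategy $\sigma'$ for $\omega$ innings of the Rothberger game on $(X,\tau^W)$ with the following property: for every play according to $\sigma'$ there is a play according to $\sigma$ in which each move of II is contained in the corresponding move of the first play.
\end{lemma}

\begin{proof}
For a $\tau^W$-open cover $\mathcal{U}$ of $X$, let
\[
H(\mathcal{U})=\{U\in\tau: U\subseteq U' \text{ for some } U'\in\mathcal{U}\}.
\]
As $\tau$ is a base, $H(\mathcal{U})$ covers $X$, so it belongs to $\A^\#$. Let $\sigma'(\mathcal{U}_0,\dots,\mathcal{U}_n)$ be the least member of $\mathcal{U}_n$, in some fixed well-ordering of $\tau^W$, which contains $\sigma(H(\mathcal{U}_0),\dots,H(\mathcal{U}_n))$.
\end{proof}

Suppose that II wins the Rothberger game in $V$. By Theorem \ref{main2}, II has a winning strategy $\sigma$ for $\G_1(\A^\#,\A^\#)$ in $W$. Then the strategy $\sigma'$ of Lemma \ref{refine} is winning in the Rothberger game on $(X,\tau^W)$. This gives clause $(a)$.

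\subsection{The strong countable fan tightness game}
Set $Y=X$ and $\A=\tau_x$. This family is a neighbourhood base at $x$ in both models, so in each of them $\Omega_x=\A^\#$. Hence in both models the game is exactly $\G_1(\A^\#,\A^\#)$, and clause $(b)$ follows from Theorem \ref{main2}. The proof of Theorem \ref{main1} is complete. \hfill$\Box$

\begin{remark}
$(1)$ Some authors require that the members of $\Omega_x$ omit $x$. The game is then defined only when $x$ is not isolated, and the same proof works with $Y=X\setminus\{x\}$ and $\A=\{U\setminus\{x\}: U\in\tau_x\}$.

$(2)$ Let $\mathcal{D}$ be the family of dense subsets of $X$. Taking $Y=X$ and $\A=\tau\setminus\{\emptyset\}$, we have $\mathcal{D}=\A^\#$ in both models. So the conclusion of Theorem \ref{main1} also holds for the game $\G_1(\mathcal{D},\mathcal{D})$.
\end{remark}

\section{Rothberger games of transfinite length}\label{sec-long}

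This section is devoted to Theorem \ref{main3}. The positive part is proved in Subsection \ref{sub-short} and the counterexample is given in Subsection \ref{sub-luzin}.

\subsection{Lengths below $\omega\cdot 2$}\label{sub-short}
Let $\alpha=\omega+n$ with $n<\omega$, and let $(X,\tau)$ be a $T_1$ space in $V$. Take $Y=\tau$ and $\A$ as in Subsection \ref{sub-roth}, and set
\[
\B=\{B_F: F\in[X]^{n+1}\},\qquad\text{where } B_F=\{U\in\tau: U\cap F\neq\emptyset\}.
\]
The two models have the same finite subsets of $X$. So in either of them, a set $H\subseteq\tau$ belongs to $\B^\#$ if and only if it leaves at most $n$ points of $X$ uncovered.

\begin{lemma}\label{finite}
Work in $V$. If $\sigma$ is a winning strategy for II in $\G_1^{\omega+n}(\OO,\OO)$, then its restriction to the first $\omega$ innings is a winning strategy in $\G_1(\A^\#,\B^\#)$.
\end{lemma}

\begin{proof}
Assume not. Then in some play according to $\sigma$, a set $F$ of $n+1$ points is still uncovered after $\omega$ innings. As $X$ is $T_1$, the family
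\[
\{X\setminus(F\setminus\{z\}): z\in F\}
\]
is an open cover, and each of its members contains exactly one point of $F$. Let I play this cover in each of the remaining $n$ innings. Then some point of $F$ is never covered, which contradicts the choice of $\sigma$.
\end{proof}

Suppose that II wins $\G_1^{\omega+n}(\OO,\OO)$ in $V$. By Lemma \ref{finite} and Theorem \ref{main2}, II has a winning strategy for $\G_1(\A^\#,\B^\#)$ in $W$. By Lemma \ref{refine}, II can play the first $\omega$ innings of the Rothberger game in $W$ so that at most $n$ points remain uncovered. She covers these one at a time in the last $n$ innings. This proves Theorem \ref{main3}$(a)$.

\subsection{Length $\omega\cdot 2$}\label{sub-luzin}
Assume $\CH$, and let $X\subseteq\mathbb{R}$ be a Luzin set; thus $|X|=\aleph_1$ and every nowhere dense set of reals has countable intersection with $X$. The next lemma is well known, and we give its proof for the reader's convenience.

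\begin{lemma}
II has a winning strategy in $\G_1^{\omega\cdot 2}(\OO,\OO)$ on $X$.
\end{lemma}

\begin{proof}
In the first $\omega$ innings II covers a countable dense subset of $X$. The set of points left uncovered is closed and nowhere dense in $X$. It is therefore nowhere dense in $\mathbb{R}$, and hence countable. Player II covers it in the next $\omega$ innings.
\end{proof}

Let $W$ be a c.c.c.\ generic extension in which $\MA_{\aleph_1}$ holds, and work in $W$. The set $X$ still has size $\aleph_1$, and the topology generated by the ground model topology is the usual one. Let $Y$ be the countable set of traces on $X$ of open intervals with rational endpoints. For $z\in X$ let $Y_z=\{U\in Y: z\in U\}$, and set $\A=\{Y_z: z\in X\}$. The members of $\A^\#$ are the covers of $X$ by members of $Y$.

\begin{lemma}\label{survive}
Let $Z\subseteq X$ be uncountable, and let $\sigma$ be a strategy for II for $\omega$ innings in which I plays members of $\A^\#$. Then in some play according to $\sigma$, uncountably many points of $Z$ are left uncovered.
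\end{lemma}

\begin{proof}
Let $S$ be the $\A$-tree given by Lemma \ref{galvin}. It is countable. For $s\in S$ pick $x_s\in X$ with $\Suc_S(s)=Y_{x_s}$, and set $Z'=Z\setminus\{x_s: s\in S\}$. Then $Z'$ is uncountable.

Let $\mathbb{Q}$ consist of the pairs $(s,F)$ such that $s\in S$, $F$ is a finite subset of $Z'$, and every member of $\ran(s)$ is disjoint from $F$. Order it by setting $(t,F')\leq(s,F)$ iff $t\supseteq s$ and $F'\supseteq F$. Finitely many conditions with the same first coordinate have a common extension, so $\mathbb{Q}$ is $\sigma$-centered. Let $\mathbb{P}$ be the finite support product of $\omega$ copies of $\mathbb{Q}$. Then $\mathbb{P}$ is c.c.c.

\begin{claim}
The following subsets of $\mathbb{P}$ are dense:

$(a)$ For $m,k<\omega$, the set of conditions whose $m$-th coordinate $(s,F)$ satisfies $|s|\geq k$.

$(b)$ For $z\in Z'$, the set of conditions having a coordinate $(s,F)$ with $z\in F$.
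\end{claim}

\begin{proof}
$(a)$ If $(s,F)\in\mathbb{Q}$, then $x_s\notin F$, so some $U\in Y_{x_s}$ is disjoint from $F$. Then $(s^\frown\langle U\rangle,F)$ is a condition extending $(s,F)$. Repeat this $k$ times.

$(b)$ Put $(\emptyset,\{z\})$ at a coordinate outside the support of the given condition.
\end{proof}

By $\MA_{\aleph_1}$ there is a filter on $\mathbb{P}$ meeting all of these sets. For $m<\omega$, let $b_m$ be the union of the sequences $s$ which occur at coordinate $m$ in the filter. By $(a)$, $b_m$ is an infinite branch of $S$. By $(b)$, for every $z\in Z'$ there is $m$ such that no member of $\ran(b_m)$ contains $z$. Hence for some $m$ the family $\ran(b_m)$ leaves uncountably many points of $Z'$ uncovered. By the choice of $S$, the branch $b_m$ comes from a play according to $\sigma$.
\end{proof}

Now let $\sigma\in W$ be any strategy for II in $\G_1^{\omega\cdot 2}(\OO,\OO)$ on $X$. Apply Lemma \ref{survive} to the first $\omega$ innings, with $Z=X$. We get a partial play $q$ according to $\sigma$ which leaves an uncountable set $Z_1$ uncovered. Apply the lemma again, to $Z_1$ and to the strategy which $\sigma$ prescribes after $q$. We get a full play according to $\sigma$ in which II does not cover $X$. So $\sigma$ is not winning, and Theorem \ref{main3}$(b)$ follows. \hfill$\Box$

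\section{Failure of absoluteness when two points may be chosen}\label{sec-two}

In this last section we prove Theorem \ref{main4}. Let $T={}^{<\omega_1}2$, ordered by inclusion, and let $X=T\cup\{p\}$, where $p\notin T$. The points of $T$ are isolated, and the basic neighbourhoods of $p$ are the sets
\[
X\setminus(C_1\cup\dots\cup C_k),
\]
where $C_1,\dots,C_k$ are chains in $T$. Singletons are chains, so $X$ is Hausdorff. A set $H\subseteq T$ belongs to $\Omega_p$ if and only if it is not a finite union of chains. In particular $p$ is not isolated.

\begin{lemma}
II has a winning strategy in $\G_2(\Omega_p,\Omega_p)$.
\end{lemma}

\begin{proof}
If I ever plays a set containing $p$, then II chooses $p$ and wins. So suppose that I plays only subsets of $T$. We show that II can increase, in each inning, the number of maximal elements of the finite set of nodes chosen so far.

Let $t_1,\dots,t_k$ be these maximal elements, where $k=0$ in the first inning, and let $H$ be the move of I. If some node of $H$ is incomparable with every $t_i$, then II chooses it. Otherwise every node of $H$ is below some $t_i$ or above some $t_i$. The nodes of the first kind lie in $k$ chains, and $H$ is not a finite union of chains. So for some $i$ there are two incomparable nodes of $H$ above $t_i$, and II chooses them. In both cases there are now $k+1$ maximal elements.

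The set of all nodes chosen by II thus contains antichains of every finite size. It is not a finite union of chains, and so it belongs to $\Omega_p$.
\end{proof}

Now force with $T$ itself, which is equivalent to the Cohen forcing $\Add(\aleph_1,1)$ and preserves $\aleph_1$. Let $b\subseteq T$ be the generic branch. In $V[b]$, the basic neighbourhoods of $p$ are the complements of finite unions of chains \emph{from $V$}.

\begin{claim}
In $V[b]$, the set $b$ belongs to $\Omega_p$, but no countable subset of $b$ does.
\end{claim}

\begin{proof}
If $b$ were covered by finitely many chains from $V$, then one of them, say $C$, would contain uncountably many nodes of $b$. Then $\bigcup b=\bigcup C\in V$, which is impossible as $b$ is generic. Hence $b\in\Omega_p$.

A countable subset of $b$ is bounded by some node $t\in b$. It is then contained in $\{s\in T: s\subseteq t\}$, which is a chain from $V$, and so it does not belong to $\Omega_p$.
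\end{proof}

It follows that in $V[b]$ player I wins by playing $b$ in every inning. This completes the proof of Theorem \ref{main4}. \hfill$\Box$

\begin{thebibliography}{9}

\bibitem{abd} L. F. Aurichi, A. Bella and R. R. Dias, \emph{Tightness games with bounded finite selections}, Israel J. Math. 224 (2018), 133--158.

\bibitem{clontz} S. Clontz, \emph{Dual selection games}, Topology Appl. 272 (2020), 107056.

\bibitem{dg} P. Daniels and G. Gruenhage, \emph{The point-open type of subsets of the reals}, Topology Appl. 37 (1990), 53--64.

\bibitem{galvin} F. Galvin, \emph{Indeterminacy of point-open games}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 26 (1978), 445--449.

\bibitem{lm} C. Lambie-Hanson and P. Marun, \emph{Preservation of some topological properties under forcing}, preprint (2026), arXiv:2601.07624.

\bibitem{st} M. Scheepers and F. D. Tall, \emph{Lindel\"of indestructibility, topological games and selection principles}, Fund. Math. 210 (2010), 1--46.

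\end{thebibliography}

\end{document}
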